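# Optimality of π pulses and of equal pulse spacing among all pulsed protocols for a purely-dephasing qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum memory is useful only while it can be shielded from its environment. Dynamical decoupling (DD) provides such shielding with a train of π pulses. Ajoy, Álvarez and Suter observed that equidistant pulses (CPMG) beat Uhrig's sequence in a bath with a Gaussian spectral density, and conjectured that no other spacing does better. Here we treat the wider question of whether any pulsed protocol does better. We allow $N$ arbitrary instantaneous operations on the qubit, including general rotations, measurements, feedback and adaptive timing. The bath is a classical Gaussian field of any strength. For a Gaussian or Lorentzian spectral density, we prove that a fixed sequence of π pulses is exactly optimal for every $N$ and every storage time. For any mixture of Gaussian spectra, we prove that no protocol retains more than $e^{0.6b^2\tau^2}$ times the entanglement retained by CPMG, where $b$ is the rms field and $\tau$ the pulse spacing. This factor does not grow with time, so CPMG has the lowest possible decay rate. Among the spectra $e^{-|\omega|^p}$, this holds at all pulse spacings if and only if $p\le 2$. The bounds arise from a memoryless component of the noise that no operation can refocus.

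## I. Introduction

A quantum processor must hold the states of its qubits for much longer than its environment would naturally permit. In many solid-state systems the fastest loss of information comes from dephasing, that is, from fluctuations of the qubit frequency. Dynamical decoupling (DD) [1] counteracts this loss by inverting the qubit repeatedly. Since each pulse costs power and time, one would like to know how much protection a given number of pulses can provide.

The best-known choices are the equidistant Carr–Purcell–Meiboom–Gill (CPMG) sequence [2] and Uhrig's non-equidistant sequence (UDD) [3]. Their performance is set by the overlap of a filter function with the spectral density of the bath [4]. Numerical optimization gives sequences close to UDD when the spectrum is cut off sharply, and close to CPMG when it has a long tail [5,6]. Ajoy, Álvarez and Suter [7] studied the intermediate case of a Gaussian spectrum. They found experimentally that CPMG is better than UDD at equal average pulse spacing. On the basis of a semiclassical model, they conjectured that it is the best sequence for such a bath.

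The rigorous results closest to this problem concern restricted controls or limiting regimes. Chen and Liu [8] and Wang and Liu [9] showed that CPMG is the best π-pulse sequence in the short-time limit when the correlation function has a cusp at the origin. This condition excludes a Gaussian spectrum. Khodjasteh, Erdélyi and Viola [10] obtained a non-perturbative lower bound on the error of π-pulse sequences with a minimum pulse separation. It contains unspecified constants and does not grow with the storage time. Kim and Marvian [11] recently found the optimal scaling of the number of Pauli pulses with the cancellation order at weak coupling. For periodic trains of π pulses, the optimality of equal spacing can be extracted from a theorem of Pinkus in approximation theory [12], as we explain below.

Control hardware, however, can also apply other angles and axes. It can measure the qubit weakly, learn about the slowly varying field, and adapt later operations to the outcome. The noise then no longer commutes with itself in the toggling frame, and already for unitary control the filter description becomes an infinite series [13]. Riberi, Paz-Silva and Viola [14] treated arbitrary pulses exactly, by writing the evolution as a Gaussian average over the phases acquired between pulses, in order to bound the precision of frequency estimation. To our knowledge, the best attainable storage fidelity under such general control has not been determined.

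In this paper we show that the additional freedom gives no advantage in the semiclassical model of Ref. [7]. Starting from the same representation as Ref. [14], we split off from the noise a part that is independent from one interval to the next. However the intervals are chosen, this part causes at least as much dephasing as the whole noise causes under the best π-pulse sequence. No expansion in time or coupling strength is involved.

Sec. II specifies the qubit and the bath, and Sec. III defines the protocols and the figures of merit. Sec. IV recalls the π-pulse sequences that serve as benchmarks. The results are stated in Sec. V. They are proved and interpreted in Sec. VI.

## II. The system

We use the semiclassical description of Refs. [4,7]. In the rotating frame, a spin 1/2 evolves under

$$
\hat{\mathcal H}_{SE}(t)=\xi(t)\hat S_z , \tag{1}
$$

where $\xi(t)$ is a stationary Gaussian random field with zero mean. Its correlation function, variance and spectral density are

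$$
g(t-t')=\langle\xi(t)\xi(t')\rangle,\qquad b^2=g(0)<\infty,\qquad S(\omega)=\int_{-\infty}^{\infty}g(t)e^{-i\omega t}dt .
$$

The Gaussian spectrum $e^{-s\omega^2}$ has the correlation function $G_s(t)=(4\pi s)^{-1/2}e^{-t^2/4s}$.

We consider two families of baths that contain this spectrum. The first consists of the products

$$
S(\omega)=S_0\,e^{-s\omega^2}\prod_{k=1}^{m}\frac{1}{1+a_k^2\omega^2}, \tag{2}
$$

with $S_0,a_k>0$ and with $s\ge0$ and $m\ge0$ not both zero. The case $s=0$, $m=1$ is Lorentzian (Ornstein–Uhlenbeck) noise.

The second family consists of all mixtures of Gaussians,

$$
S(\omega)=\int_0^\infty e^{-s\omega^2}\,d\mu(s), \tag{3}
$$

where $\mu$ is a positive measure on $s>0$. By Bernstein's theorem, these are the spectra that are completely monotone functions of $\omega^2$. The family is closed under sums and products. It includes Eq. (2), the power laws $(\gamma^2+\omega^2)^{-\alpha/2}$ with $\alpha>1$, and the sums of Lorentzians commonly used to model $1/f$ noise.

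## III. Dynamical decoupling

An unknown state is to be stored from time $0$ to time $T$. An *$N$-operation protocol* acts on the qubit at no more than $N$ instants in $0<t<T$. Additional operations at $t=0$ and $t=T$ are free.

Each operation is instantaneous and otherwise arbitrary. It is described by finitely many $2\times2$ Kraus operators $\hat K$ with $\sum\hat K^\dagger\hat K=\hat 1$, one for each outcome. Outcomes may be used or ignored, and both the time and the form of an operation may depend on all earlier outcomes. Ancillas may be used within an operation, but only classical information is kept outside the qubit between operations. The controller knows $S(\omega)$, and learns about the realization of $\xi$ only through the outcomes.

A complete record $r$ of outcomes fixes a number $n\le N$, times $0=t_0<t_1<\dots<t_{n+1}=T$, and operators $\hat K_0,\dots,\hat K_{n+1}$. The corresponding evolution operator is

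$$
\hat A_r=\hat K_{n+1}e^{-i\phi_n\hat S_z}\hat K_n\cdots\hat K_1e^{-i\phi_0\hat S_z}\hat K_0,
\qquad \phi_j=\int_{I_j}\xi(t)\,dt, \tag{4}
$$

where $I_j=(t_j,t_{j+1})$. The memory implements the channel

$$
\mathcal E(\hat\rho)=\sum_r\big\langle\hat A_r\hat\rho\hat A_r^\dagger\big\rangle . \tag{5}
$$

With general rotations, any one known state could be stored perfectly along the $z$ axis. We therefore use two state-independent figures of merit. The first is the fidelity $F$ averaged over all pure input states. The second is the concurrence $C$ [15] that remains after one half of a Bell pair has been stored. In terms of Kraus operators $\hat A_k$ of $\mathcal E$, they are [15,16]

$$
F=\frac13+\frac16\sum_k|\mathrm{Tr}\,\hat A_k|^2,\qquad C=\min\sum_k|\det\hat A_k| , \tag{6}
$$

where the minimum runs over all Kraus representations.

The modulus of a trace is at most the sum of the singular values. For a $2\times2$ matrix this gives

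$$
|\mathrm{Tr}\,\hat A|^2\le \mathrm{Tr}\,\hat A^\dagger\hat A+2|\det\hat A| , \tag{7}
$$

and hence the known relation [17]

$$
F\le\frac{2+C}{3}. \tag{8}
$$

## IV. Pulse sequences

### A. Optimized π-pulse sequences

Consider π pulses about the $x$ axis at fixed times $t_1,\dots,t_n$, with one more at $T$ if $n$ is odd. The time-domain filter function is $f(t)=(-1)^j$ on $I_j$. The transverse magnetization decays by the factor $e^{-\chi[f]}$, where

$$
\chi[f]=\frac12\int_0^T\!\!\int_0^T f(t)f(t')g(t-t')\,dt\,dt' . \tag{9}
$$

This factor is the survival probability of Ref. [7]. The sequence has $C=e^{-\chi[f]}$ and attains equality in Eq. (8).

The best sequence of this kind has the decay exponent

$$
\chi_N(T)=\min\big\{\chi[f]:\ f=\pm1\text{ with at most }N\text{ sign changes}\big\}. \tag{10}
$$

The minimum exists by compactness. It is the quantity sought in locally optimized DD [5].

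### B. Carr–Purcell–Meiboom–Gill (CPMG)

If $f$ has period $L$ and Fourier coefficients $f_k$, the decay rate at long times is

$$
\mathcal R[f]=\frac1{2L}\int_0^L f\,(g*f)\,dt=\frac12\sum_k|f_k|^2S(2\pi k/L). \tag{11}
$$

CPMG with $N$ pulses has $t_j=(j-\tfrac12)\tau$, where $\tau=T/N$. Its filter function is a square wave, and its rate is

$$
R(\tau)=\frac4{\pi^2}\sum_{k=1,3,5,\dots}\frac{S(k\pi/\tau)}{k^2}. \tag{12}
$$

We write $C_{\rm CPMG}=e^{-\chi_{\rm CPMG}}$ for the concurrence after the finite $N$-pulse train.

## V. Results

### A. Variation of the control operations

*For every spectrum of the form (2), every $N$ and every $T$, the maxima over all $N$-operation protocols are*

$$
C_{\max}=e^{-\chi_N(T)},\qquad F_{\max}=\frac{2+e^{-\chi_N(T)}}{3}. \tag{13}
$$

*Both are attained by a fixed sequence of π pulses. If $s>0$, a fixed sequence of unitary pulses can attain $F_{\max}$ only if each pulse in $0<t<T$ maps $\hat S_z$ to $\pm\hat S_z$.*

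The optimization over all feedback strategies thus reduces to the choice of $N$ pulse times.

### B. Variation of the pulse spacing

*For every spectrum of the form (3), every $N\ge1$ and every $T=N\tau$, each $N$-operation protocol satisfies*

$$
3F-2\;\le\;C\;\le\;\exp\!\left[-T\,R\!\left(\frac{T}{N+1/2}\right)\right]\;\le\;e^{0.6\,b^2\tau^2}\,C_{\rm CPMG}. \tag{14}
$$

The exponent $0.6\,b^2\tau^2$ is comparable to the dephasing $b^2\tau^2/2$ that a static field causes in a single interval. It is independent of the number of intervals and of the bath correlation time. At fixed $\tau$, therefore,

$$
\lim_{N\to\infty}\left(-\frac1T\ln C_{\max}\right)=R(\tau). \tag{15}
$$

Within the model of Sec. II, this proves the conjecture of Ref. [7] and extends it from π-pulse sequences to all protocols. The assumption of a rapidly fluctuating bath is not needed.

As an example, take $g(t)=b^2e^{-t^2/\tau_B^2}$. Keeping only $k=1$ in Eq. (12) shows that any protocol with $C\ge e^{-\epsilon}$ needs

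$$
N+\frac12\ \ge\ \frac{2T}{\pi\tau_B}\left[\ln\frac{4b^2\tau_BT}{\pi^{3/2}\epsilon}\right]^{1/2},
$$

whenever the logarithm is positive.

### C. Variation of the spectral shape

*Let $S(\omega)\propto e^{-|\omega/\omega_c|^p}$ with $p>0$, or $S(\omega)\propto(1+|\omega/\omega_c|^p)^{-1}$ with $p>1$. Then CPMG has the lowest decay rate at every average spacing $\tau$ if and only if $p\le2$. For each $p>2$ there is a $\tau$ at which a non-equidistant cycle of π pulses has a strictly lower rate.*

The Gaussian bath therefore lies exactly at the boundary of the first family.

## VI. Derivation and physical interpretation of the results

### A. Memoryless component of the noise

In this subsection the spectrum has the form (2) with $s>0$. Fix any $n\le N$ times $t_j$, and let $f$ be the associated filter function. Let $M$ be the covariance matrix of the signed phases $\psi_j=(-1)^j\phi_j$. We will construct a diagonal matrix $D=\mathrm{diag}(d_0,\dots,d_n)$ such that

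$$
d_j>0,\qquad M-D\succeq0,\qquad \mathrm{Tr}\,D\ge2\chi_N(T), \tag{16}
$$

where $\succeq0$ means positive semidefinite.

The property of the bath that we use is strict total positivity:

$$
\det\big[g(x_i-y_j)\big]_{i,j=1}^{k}>0
\quad\text{for all }x_1<\dots<x_k,\ \ y_1<\dots<y_k . \tag{17}
$$

This is classical for $G_s$ [18]. For $e^{-|t|/a}$ the same determinants are nonnegative [18], and they are positive near $x_i=y_i$ because that kernel is positive definite. The Cauchy–Binet formula for integrals then shows that convolution with $e^{-|t|/a}$ preserves Eq. (17). This covers all the spectra considered here.

By multilinearity, each minor of the matrix $\langle\phi_i\phi_j\rangle$ is an integral of determinants (17), and is therefore positive. By Cramer's rule, the $(i,j)$ entry of its inverse has the sign $(-1)^{i+j}$. It follows that

$$
P=M^{-1}\quad\text{has strictly positive entries.} \tag{18}
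$$

Next, subtract from $\xi(t)$ its best linear estimate in terms of $\xi(t_1),\dots,\xi(t_n)$, and call the remainder $\xi_\perp(t)$. For $n=0$ nothing is subtracted. The covariance of $\xi_\perp$ is the Schur complement

$$
g_\perp(x,y)=\frac{1}{\det[g(t_k-t_l)]}\,
\det\begin{pmatrix}g(x-y)&g(x-t_l)\\ g(t_k-y)&g(t_k-t_l)\end{pmatrix},
$$

where $k,l=1,\dots,n$. If $x\in I_i$ and $y\in I_j$, putting the rows and columns in increasing order takes $i+j$ transpositions. Equation (17) therefore gives $f(x)f(y)g_\perp(x,y)>0$.

Define $Y=\int_0^Tf\,\xi_\perp\,dt$. Since $\langle\xi(x)\xi_\perp(y)\rangle=g_\perp(x,y)$, we obtain

$$
c_j\equiv\langle\psi_jY\rangle=\int_{I_j}\!dx\int_0^T\!dy\,|g_\perp(x,y)|>0,
\qquad V\equiv\langle Y^2\rangle=\sum_jc_j . \tag{19}
$$

To bound $V$ from below we use the Hobby–Rice theorem [19]: given $n$ integrable real functions on $[0,T]$, there is a function $h=\pm1$ with at most $n$ sign changes that is orthogonal to all of them. We apply it to the functions $g(t-t_j)$, $j=1,\dots,n$. The variable $\int h\,\xi\,dt$ is then uncorrelated with every $\xi(t_j)$, so it equals $\int h\,\xi_\perp dt$. Because $h$ is admissible in Eq. (10),

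$$
2\chi_N(T)\le2\chi[h]=\int_0^T\!\!\int_0^Th(x)h(y)g_\perp(x,y)\,dx\,dy\le V. \tag{20}
$$

This way of combining the sign pattern of $g_\perp$ with the Hobby–Rice theorem comes from the work of Micchelli and Pinkus on low-rank approximation of kernels [20].

We now set

$$
\alpha=Pc,\qquad d_j=c_j/\alpha_j . \tag{21}
$$

All $\alpha_j$ and $d_j$ are positive by Eqs. (18) and (19). For any real vector $z$,

$$
z^{\mathsf T}(D^{-1}-P)z=\frac12\sum_{i,j}P_{ij}c_ic_j\left(\frac{z_i}{c_i}-\frac{z_j}{c_j}\right)^2\ge0 .
$$

Thus $D^{-1}-M^{-1}\succeq0$, which is equivalent to $M-D\succeq0$. This use of an entrywise positive inverse covariance is familiar from the Frisch problem in factor analysis [21].

It remains to bound the trace. The variable $X=\sum_j\alpha_j\psi_j$ satisfies $\langle X^2\rangle=\langle XY\rangle=\sum_jc_j\alpha_j$. The inequality $\langle(Y-X)^2\rangle\ge0$ therefore reads $\sum_jc_j\alpha_j\le V$. Using $1/\alpha_j\ge2-\alpha_j$, we find

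$$
\mathrm{Tr}\,D\ \ge\ 2\sum_jc_j-\sum_jc_j\alpha_j\ \ge\ V .
$$

Together with Eq. (20), this proves Eq. (16).

### B. Effect of the control operations

Consider one term $r$ of Eq. (5). Its times and Kraus operators are fixed, even if the protocol is adaptive. The average in that term is over the unconditioned Gaussian field, since the probability of the record is contained in $\hat A_r$. We may therefore apply Eq. (16) to each record separately.

Because $M-D\succeq0$, the phases have the same joint distribution as $\phi_j'+\eta_j$. Here $\phi'$ is a Gaussian vector, and the $\eta_j$ are Gaussian variables of variance $d_j$, independent of each other and of $\phi'$. Averaging over $\eta_j$ multiplies the off-diagonal elements of the state by $\lambda_j=e^{-d_j/2}$. This is a channel with the Kraus operators

$$
\sqrt{\lambda_j}\,\hat1,\qquad
\sqrt{1-\lambda_j}\,|{\uparrow}\rangle\langle{\uparrow}|,\qquad
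\sqrt{1-\lambda_j}\,|{\downarrow}\rangle\langle{\downarrow}| . \tag{22}
$$

Inserting these operators in each interval of Eq. (4) gives a Kraus representation of the term $r$ at fixed $\phi'$. Every product that contains a projector has zero determinant. The determinant of the one remaining product has modulus

$$
e^{-\mathrm{Tr}D/2}\prod_{j=0}^{n+1}|\det\hat K_j| ,
$$

whatever the value of $\phi'$. This is the mechanism behind the factorization law for concurrence of Konrad *et al.* [22].

Every operation satisfies $\sum|\det\hat K|\le\frac12\sum\mathrm{Tr}\,\hat K^\dagger\hat K=1$. Summing over outcomes from the last operation back to the first gives $\sum_r\prod_j|\det\hat K_j|\le1$. Equation (6) and the convexity of the concurrence now yield

$$
C\le\max_r\,e^{-\mathrm{Tr}D(r)/2}. \tag{23}
$$

With Eq. (16), this gives $C\le e^{-\chi_N(T)}$, and Eq. (8) gives the bound on $F$. The optimal sequence of Sec. IV A attains both, which proves Eq. (13) for $s>0$.

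As $s\to0$ with $m\ge1$, the correlation function converges uniformly. Hence $\chi_N(T)$ and the channel of any given protocol converge as well. Since $C$ and $F$ are continuous, Eq. (13) also holds for $s=0$.

For the statement about unitary sequences, let $s>0$ and suppose that the pulse $\hat K_j$ does not map $\hat S_z$ to $\pm\hat S_z$. Then $\langle a|\hat K_j|{\uparrow}\rangle\ne0$ for both $a={\uparrow},{\downarrow}$. Take the two Kraus products that contain the projector on $|{\uparrow}\rangle$ in $I_{j-1}$, the projector on $|a\rangle$ in $I_j$, and no other projector. They are nonzero multiples of $|x_a\rangle\langle y|$, with the same $|y\rangle$ and with $\langle x_\uparrow|x_\downarrow\rangle=0$. Equality in Eq. (7) would require both $|x_a\rangle$ to be parallel to $|y\rangle$. The inequality is thus strict for at least one of them at every $\phi'$, and $F<F_{\max}$.

### C. Effect of cycle iteration

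We next relate $\chi_N(T)$ to the CPMG rate, beginning with $g=G_s$. If $f=\pm1$ has period $L$ and at most $Q$ sign changes per period, with $Q\ge2$ even, then

$$
\mathcal R[f]\ge R(L/Q). \tag{24}
$$

This is a case of Pinkus's extremal theorem for variation-diminishing kernels [12]. For completeness we give a proof, using the shift argument of Refs. [12,23].

Convolution with $G_s$ is heat flow, which cannot increase the number of sign changes per period of a periodic function [24]. Moreover, for $h\not\equiv0$, the number of zeros of $G_s*h$ *counted with multiplicity* is at most the number of sign changes of $h$. To see this, let $t_*$ be a zero of order $k$. Taylor expansion shows that, as $\epsilon\to0$, the function $\epsilon^{-k}(G_{s-\epsilon^2}*h)(t_*+\epsilon y)$ tends to a nonzero multiple of the Hermite polynomial $H_k(y/2)$. Slightly earlier in the flow there were therefore $k$ sign changes near $t_*$.

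By compactness, some $f$ minimizes the left side of Eq. (24). It is not constant, because a constant gives $1/2>R(L/Q)$. Let it change sign at $Q'\le Q$ points $t_j$ per period, and let $\sigma_j$ be its value on $(t_j,t_{j+1})$.

Stationarity with respect to $t_j$ means that $u=G_s*f$ vanishes at $t_j$. By the zero count, these zeros are simple and $u$ has no others. Since $\int fu>0$, the function $u$ has the sign of $f$, and $\sigma_ju'(t_j)>0$.

Let $\delta$ be the shortest interval between sign changes, and put $h(t)=f(t)+f(t+\delta)$. This function equals $2\sigma_j$ on $(t_j,t_{j+1}-\delta)$ and vanishes elsewhere. At least one of these blocks is empty, so $h$ has fewer than $Q'$ sign changes per period.

On the other hand, $v=G_s*h$ satisfies

$$
\sigma_jv(t_j)=\sigma_ju(t_j+\delta)\ge0 .
$$

For $\epsilon>0$, the function $v+\epsilon u'$ thus alternates strictly in sign at the $t_j$ and has at least $Q'$ zeros per period. Letting $\epsilon\to0$, Rolle's theorem shows that $v$ has at least $Q'$ zeros counted with multiplicity. This is possible only if $h\equiv0$, so all intervals are equal. Since $R$ is increasing, $\mathcal R[f]=R(L/Q')\ge R(L/Q)$, which proves Eq. (24).

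Now take any $f$ on $[0,T]$ with $n\le N$ sign changes. Join $\ell$ copies of it, each multiplied by an independent random sign, into a cycle of length $\ell T$. Averaging over the signs removes the cross terms between different copies. The mean rate of the cycle is

$$
\frac1{2T}\sum_{k=-\infty}^{\infty}\int_0^T\!\!\int_0^Tf(t)f(t')G_s(t-t'+k\ell T)\,dt\,dt' ,
$$

which tends to $\chi[f]/T$ as $\ell\to\infty$.

Each junction adds a sign change with probability $1/2$, so $Q/\ell\to n+\frac12$ in probability. The function $R$ is bounded, continuous and increasing. Averaging Eq. (24) over the signs and taking the limit therefore gives

$$
\chi_N(T)\ge T\,R\!\left(\frac{T}{N+1/2}\right). \tag{25}
$$

Finally, consider a mixture (3) and fix a record $r$. Its covariance matrix is $M=\int M_s\,d\mu(s)$, where $M_s$ belongs to $G_s$. Let $D_s$ be the matrix (21) for $G_s$. It is continuous in $s$ and bounded by $M_s$, so we can define $D=\int D_s\,d\mu(s)$. Then $M-D\succeq0$. Since $R$ is linear in the spectrum, Eqs. (16) and (25) give

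$$
\mathrm{Tr}\,D\ge2T\,R\!\left(\frac{T}{N+1/2}\right).
$$

The derivation of Eq. (23) used only that $D$ is diagonal and nonnegative with $M-D\succeq0$. It applies here, and proves the middle inequality of Eq. (14). The first inequality is Eq. (8).

### D. Comparison with a finite CPMG train

The last inequality of Eq. (14) follows from two estimates,

$$
|\chi_{\rm CPMG}-TR(\tau)|\le0.36\,b^2\tau^2, \tag{26}
$$

$$
TR(\tau)-TR\!\left(\frac{T}{N+1/2}\right)\le0.21\,b^2\tau^2 . \tag{27}
$$

The quantities $\chi_{\rm CPMG}$, $R$ and $b^2$ are linear in $\mu$, so it suffices to take $g=G_s$.

Extend the CPMG filter function periodically and let $W(t)=\int_0^tf$. This triangular wave satisfies $|W|\le\tau/2$ and $W(0)=W(T)=0$. Integrating Eq. (9) by parts in both variables gives

$$
\chi_{\rm CPMG}=-\frac12\int_0^Tdt\int_0^Tdt'\,W(t)W(t')g''(t-t').
$$

The integrand of Eq. (11) has period $\tau$, so $TR(\tau)$ is the same expression with $t'$ running over the whole real line. The difference is at most

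$$
\frac{\tau^2}{4}\int_0^\infty t\,|g''(t)|\,dt=\frac{4e^{-1/2}-1}{4}\,b^2\tau^2 ,
$$

which proves Eq. (26).

For Eq. (27), put $y=s\omega^2$. Then $\omega^2|S'(\omega)|/b^2=4\sqrt\pi\,y^{3/2}e^{-y}<3$. For pulse rates $\nu\ge1/\tau$, Eq. (12) gives

$$
\left|\frac{d}{d\nu}R(1/\nu)\right|\le\frac{12\,b^2\tau^2}{\pi^3}\sum_{k=1,3,\dots}\frac1{k^3}<0.41\,b^2\tau^2 .
$$

The two pulse rates in Eq. (27) differ by $1/(2T)$, so that estimate follows. This completes the proof of Eq. (14). Equations (14) and (26) give Eq. (15).

### E. Spectra with a flat top

We turn to Sec. V C and choose units in which $S(0)=\omega_c=1$. For $p\le2$, the functions $e^{-x^{p/2}}$ and $(1+x^{p/2})^{-1}$ are completely monotone in $x=\omega^2$, so Eq. (15) applies.

Let $p>2$, and write $\Gamma(w)=R(\pi/w)$ for the CPMG rate as a function of its fundamental frequency. Form a cycle from two long CPMG blocks with frequencies $w_1$ and $w_2$, occupying fractions $\theta$ and $1-\theta$ of the time. The function $g$ is integrable, because $S$ and $S'$ are square integrable. As the blocks grow, the rate of the cycle therefore tends to $\theta\Gamma(w_1)+(1-\theta)\Gamma(w_2)$. The rate of CPMG with the same average spacing tends to $\Gamma(\theta w_1+(1-\theta)w_2)$. It is thus enough to show that $\Gamma$ is not convex.

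Define $q(\omega)=[1-S(\omega)]/\omega^2$. For both families, $0\le q\le\min(\omega^{p-2},\omega^{-2})$ on $\omega>0$. Equation (12) becomes

$$
\Gamma(w)=\frac12-\frac{2w}{\pi^2}\Sigma(w),\qquad \Sigma(w)=2w\sum_{k=1,3,\dots}q(kw).
$$

The Riemann sum $\Sigma(w)$ tends to $J=\int_0^\infty q\,d\omega>0$ as $w\to0$, and to zero as $w\to\infty$. If $\Gamma$ were convex, $\Sigma$ would be nonincreasing. The left side of the identity

$$
\int_\epsilon^\infty\frac{J-\Sigma(w)}{w^2}\,dw=\int_0^\infty\frac{q(\omega)}{\omega}\left[\frac\omega\epsilon-2\,n_{\rm odd}\!\left(\frac\omega\epsilon\right)\right]d\omega \tag{28}
$$

would then stay above a positive constant as $\epsilon\to0$. Here $n_{\rm odd}(y)$ counts the positive odd integers up to $y$, and the identity follows by integrating $\Sigma$ term by term.

The bracket in Eq. (28) is a periodic sawtooth of zero mean, and $q(\omega)/\omega$ is integrable because $p>2$. By the Riemann–Lebesgue lemma for periodic functions, the right side tends to zero. Hence $\Gamma$ is not convex, which proves the claim.

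### F. Discussion

Equation (22) gives the bounds a simple meaning. Although the field is correlated across many intervals, the bath acts as if it also measured $\hat S_z$ in the $j$th interval with probability $1-e^{-d_j/2}$, independently for each $j$. One such measurement destroys the stored entanglement, and later operations cannot restore it. Moving the operations redistributes the $d_j$, but cannot lower their sum below $2\chi_N(T)$.

For the spectra (2) with $s>0$, the best π-pulse sequence removes everything else. At its pulse times, the remaining phase $\sum_j(-1)^j\phi_j'$ has variance $2\chi_N(T)-\mathrm{Tr}\,D$, which must vanish by Eq. (16).

The optimality of π pulses does depend on the spectrum. Let $g$ have period $T/3$ and strictly positive Fourier coefficients, and take $N=2$. The three thirds of the storage time contribute equal phases. Rotations by $2\pi/3$ about $x$ at $T/3$, $2T/3$ and $T$ cancel them to first order, so that $1-F=O(b^4)$. For π pulses, the sum $f(t)+f(t+T/3)+f(t+2T/3)$ is an odd integer and never vanishes. Thus $\chi_2(T)$ is a positive multiple of $b^2$, and π pulses lose at weak coupling.

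Sec. V C also shows that the high-frequency tail alone does not decide whether equal spacing is optimal. The spectra $(1+\omega^2)^{-2}$ and $(1+\omega^4)^{-1}$ have the same tail, but CPMG is optimal at every spacing only for the first.

The bounds tolerate imperfect knowledge of the bath. Suppose that $S_*\le S\le(1+\epsilon)S_*$ for some $S_*$ of the form (3). The excess noise only adds a positive semidefinite matrix to $M$, so the middle inequality of Eq. (14) holds with the rate of $S_*$. The CPMG rate is then within a factor $1+\epsilon$ of the optimum.

Our proofs assume a classical Gaussian field and instantaneous operations. They do not cover quantum back-action on the bath, non-Gaussian statistics, continuous driving, or storage in several qubits. For general mixtures (3) at finite $N$, we have shown that π pulses are optimal to within the factor in Eq. (14). Whether they are exactly optimal there remains open.

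## VII. Conclusions

We have determined how well $N$ instantaneous operations can protect a qubit from a classical dephasing field. For Gaussian and Lorentzian spectra and their products, general rotations, measurements and feedback give no improvement over the best fixed sequence of π pulses, at any coupling strength and storage time. For all mixtures of Gaussian spectra, CPMG is optimal up to a factor that does not grow with time, and it has the lowest possible decay rate.

For such baths, a decay rate below $R(\tau)$ requires a resource beyond those considered here, such as a higher pulse rate, continuous driving, an independent probe of the field, or additional qubits.

## References

[1] L. Viola, E. Knill, and S. Lloyd, Phys. Rev. Lett. **82**, 2417 (1999).

[2] H. Y. Carr and E. M. Purcell, Phys. Rev. **94**, 630 (1954); S. Meiboom and D. Gill, Rev. Sci. Instrum. **29**, 688 (1958).

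[3] G. S. Uhrig, Phys. Rev. Lett. **98**, 100504 (2007).

[4] Ł. Cywiński, R. M. Lutchyn, C. P. Nave, and S. Das Sarma, Phys. Rev. B **77**, 174509 (2008).

[5] M. J. Biercuk *et al.*, Nature **458**, 996 (2009).

[6] S. Pasini and G. S. Uhrig, Phys. Rev. A **81**, 012309 (2010).

[7] A. Ajoy, G. A. Álvarez, and D. Suter, Phys. Rev. A **83**, 032303 (2011), arXiv:1011.6243.

[8] K. Chen and R.-B. Liu, Phys. Rev. A **82**, 052324 (2010), arXiv:1009.0984.

[9] Z.-Y. Wang and R.-B. Liu, Phys. Rev. A **87**, 042319 (2013), arXiv:1210.1338.

[10] K. Khodjasteh, T. Erdélyi, and L. Viola, Phys. Rev. A **83**, 020305(R) (2011), arXiv:1009.1810.

[11] L. Kim and M. Marvian, arXiv:2602.05343 (2026).

[12] A. Pinkus, J. Analyse Math. **35**, 209 (1979); *n-Widths in Approximation Theory* (Springer, Berlin, 1985).

[13] G. A. Paz-Silva and L. Viola, Phys. Rev. Lett. **113**, 250501 (2014).

[14] F. Riberi, G. Paz-Silva, and L. Viola, arXiv:2603.23804 (2026).

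[15] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[16] M. A. Nielsen, Phys. Lett. A **303**, 249 (2002).

[17] F. Verstraete and H. Verschelde, Phys. Rev. A **66**, 022307 (2002).

[18] S. Karlin, *Total Positivity*, Vol. I (Stanford University Press, Stanford, 1968).

[19] C. R. Hobby and J. R. Rice, Proc. Amer. Math. Soc. **16**, 665 (1965).

[20] C. A. Micchelli and A. Pinkus, J. Approx. Theory **24**, 51 (1978).

[21] O. Reiersøl, Econometrica **9**, 1 (1941); L. Ning, T. T. Georgiou, A. Tannenbaum, and S. P. Boyd, SIAM Rev. **57**, 167 (2015).

[22] T. Konrad *et al.*, Nat. Phys. **4**, 99 (2008).

[23] A. A. Zhensykbaev, Math. USSR-Izv. **11**, 1055 (1977).

[24] C. Sturm, J. Math. Pures Appl. **1**, 373 (1836); G. Pólya, Z. Angew. Math. Mech. **13**, 125 (1933).
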